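# Non-Supersymmetric Attractors at Arbitrary Positions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Extremal black holes exhibit attractor behavior whether they are supersymmetric (BPS) [1] or not [2]. In the BPS case, solutions with any number of centers can be written in terms of harmonic functions [3].

The non-BPS multi-centered problem was taken up by Gaiotto, Li and Padi [4] and by Li [5]. Exponentiating nilpotent elements of a coset algebra, they found solutions of the one-modulus model whose charges are all mutually local. Among the problems left open in [5] were the construction of true bound states and the extension to moduli spaces that are not symmetric.

Bound states were later found in the almost-BPS system [6] and in the composite non-BPS system of Bossard and Ruef [7]. The latter, in which every center is non-BPS, is our subject. An extension to other very special geometries was anticipated in [7]. The most complete treatments, by Bossard [8] and by Bossard and Katmadas [9, 10], assume a symmetric moduli space, and they leave two gaps.

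First, once three centers are not aligned, the solution contains a function known only as an integral. It is stated in [10] that this function is not elementary in general. Second, regularity was established near the centers and at infinity, with only numerical evidence for the region in between [8]. Global proofs excluding closed timelike curves do exist for Kaluza–Klein families built from harmonic functions alone [11].

In this paper we close both gaps, for 4D $\mathcal N=2$ supergravity with an arbitrary cubic prepotential. Write the metric as

$$ds^2=-e^{2U}(dt+\omega)^2+e^{-2U}d\vec x^{\,2},\tag{1}$$

and let $r_A$ be the distance to center $A$. For any number of centers, at any positions and with spins in any directions, we prove the following.

1. **The composite non-BPS system is solved in closed form.** Both $e^{-4U}$ and $\omega$ are rational in the coordinates and the distances. The solution is given by (23)–(25).

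2. **Regularity is decided center by center.** Each center carries a number $\Delta_A$ that depends only on its own charge and spin. The function $e^{-4U}$ is positive everywhere if and only if all $\Delta_A\ge0$. In that case
$$e^{-4U}-|\omega|^2\ \ge\ \Big(1+\sum_A\frac{\Delta_A^{1/4}}{r_A}\Big)^4,\tag{2}$$
and there are no closed causal curves.

3. **If all $\Delta_A>0$, the exterior is globally hyperbolic.** Center $A$ then has an extremal near-horizon geometry of area $4\pi\sqrt{\Delta_A}$. The solution extends analytically through the horizon of every center without intrinsic spin.

The paper is organized as follows. Section 2 derives the flow equations without using a coset structure. Section 3 constructs the kernels that integrate them. Section 4 reviews a single center. Section 5 builds the multi-centered solutions and proves the statements above. Section 6 discusses what remains open.

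## 2 Framework

### 2.1 Models with Cubic Prepotentials

A model with $n_V$ vector multiplets is specified by a symmetric trilinear form

$$\mathcal N(y,y',y'')=\tfrac16c_{ijk}\,y^iy'^jy''^k,\qquad \mathcal N(y)\equiv\mathcal N(y,y,y).$$

The moduli are $z^i=\chi^i+\mathrm i y^i$. Our only assumption is that $y$ ranges over an open convex cone $\mathcal C$ on which $\mathcal N>0$ and the kinetic matrix $G_{ij}=-\partial_i\partial_j\log\mathcal N$ is positive definite. This covers the symmetric cubic models and the Kähler cone of any Calabi–Yau threefold.

We will need the standard inequality of Gårding and Khovanskii–Teissier type

$$\mathcal N(y,y',y'')\ge\big[\mathcal N(y)\,\mathcal N(y')\,\mathcal N(y'')\big]^{1/3}>0,\qquad y,y',y''\in\mathcal C.\tag{3}$$

To derive it, let $g_i=\partial_i\log\mathcal N=G_{ij}y^j$, so that $G_{ij}y^iy^j=3$. The Hessian of $\mathcal N^{1/3}$ is a negative multiple of $G_{ij}-\frac13g_ig_j$, so $\mathcal N^{1/3}$ is concave by Cauchy–Schwarz. Together with homogeneity, this gives $\mathcal N(y,y,y')\ge\mathcal N(y)^{2/3}\mathcal N(y')^{1/3}$.

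The bilinear form $\mathcal N(y,\cdot,\cdot)\propto g_ig_j-G_{ij}$ has signature $(1,n_V-1)$. By the last inequality, $\mathcal C$ lies in one half of its timelike cone. The reverse Cauchy–Schwarz inequality then gives (3).

### 2.2 Attractor Flow Equations

The 4D theory is the circle reduction of 5D supergravity [12], with

$$\mathcal L=R\star1-\tfrac12G_{ij}(X)\big(dX^i\wedge\star dX^j+F^i\wedge\star F^j\big)-\tfrac16c_{ijk}F^i\wedge F^j\wedge A^k$$

and $\mathcal N(X)=1$. Let $L$ be a harmonic function with values in $\mathcal C$, and set $D=H^3=\mathcal N(L)$. We take

$$ds_5^2=\frac{2\,du\,(dt+\omega)+W du^2}{H}+H^2d\vec x^{\,2},\qquad X=\frac LH,\qquad F^i=d\chi^i\wedge du-\star_3dL^i.\tag{4}$$

Reduction along $u$ gives the metric (1), with

$$e^{-4U}=WD,\quad z=\chi+\mathrm i\,e^{-2U}\frac LD,\quad A^0=\frac{dt+\omega}{W},\quad F^i_{4D}=-\star_3dL^i-d(\chi^iA^0).\tag{5}$$

For $\omega=\chi=W=0$, (4) is the magnetic string of [13], which solves the field equations for any $c_{ijk}$ and any harmonic $L$.

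Under a boost in the $(t,u)$ plane, $\omega$, $\chi$ and $W$ have weights 1, 1 and 2, and the field equations are polynomial in them. Hence the equations of weight zero are those of the string, and those of negative weight are empty. Only the $um$ and $uu$ Einstein equations and the $u$ Maxwell equations remain, where $m$ is an index on $\mathbb R^3$.

From now on $G_{ij}$ means $G_{ij}(L)=H^{-2}G_{ij}(X)$, and $\Omega=\nabla\times\omega$. We have $\sqrt{-g}=H^2$. The Killing identity $R_{\mu\nu}\xi^\nu=\frac12\nabla^\nu(d\xi)_{\mu\nu}$, applied to $\xi=\partial_u$, gives

$$R^m{}_u=\frac{[\nabla\times(\Omega/D)]_m}{2H^2},\qquad R^t{}_u+\omega_mR^m{}_u=\frac{|\Omega|^2/D-\nabla^2W}{2H^2}.$$

Also $\sqrt{-g}\,G_{ij}(X)F^{j\,mt}=G_{ij}(D\nabla\chi^j+\omega\times\nabla L^j)_m$. The remaining equations are therefore

$$\nabla\times(\Omega/D)=G_{ij}\nabla\chi^i\times\nabla L^j,\tag{6}$$

$$\nabla\cdot(DG_{ij}\nabla\chi^j)+G_{ij}\,\Omega\cdot\nabla L^j=\epsilon\,c_{ijk}\nabla\chi^j\cdot\nabla L^k,\tag{7}$$

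$$\nabla^2W=|\Omega|^2/D-DG_{ij}\nabla\chi^i\cdot\nabla\chi^j.\tag{8}$$

The sign $\epsilon=\pm1$ is set by the 5D orientation. Reversing it is equivalent to $A^i\to-A^i$, so both signs occur in one theory. The BPS solutions have $\epsilon=+1$. We take $\epsilon=-1$.

Let $D_i$ and $D_{ij}$ be the derivatives of $D$ with respect to $L$, and write

$$\chi=K+\mu L,\qquad \mu=M/D,\qquad W=V-M^2/D.\tag{9}$$

We now show that (6)–(8) follow from the linear system

$$\nabla^2L=\nabla^2K=0,\qquad \nabla\times\omega=\nabla M+D_i\nabla K^i,\qquad \nabla^2V=D_{ij}\nabla K^i\cdot\nabla K^j.\tag{10}$$

Only the following identities are needed:

$$D_iL^i=3D,\quad D_{ij}L^j=2D_i,\quad DG_{ij}=\frac{D_iD_j}{D}-D_{ij},\quad G_{ij}\nabla L^j=-\nabla\frac{D_i}{D}.$$

Set $Y=\nabla K+\mu\nabla L$. Then $\nabla\chi=Y+L\nabla\mu$, and

$$\Omega=D_iY^i+D\nabla\mu=D_i\nabla\chi^i-2D\nabla\mu .$$

Dividing the last expression by $D$ and taking the curl gives (6).

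Since $\nabla\cdot\Omega=0$, the left side of (7) equals

$$\nabla\cdot\Big[\frac{D_i}{D}\big(D_j\nabla\chi^j-\Omega\big)-D_{ij}\nabla\chi^j\Big]=-\nabla\cdot(D_{ij}Y^j)=-c_{ijk}\nabla\chi^j\cdot\nabla L^k.$$

Finally, $\nabla^2M=-D_{ij}\nabla L^i\cdot\nabla K^j$ and $\nabla^2D=D_{ij}\nabla L^i\cdot\nabla L^j$. With these, both sides of (8) reduce to $D_{ij}Y^i\cdot Y^j-2D|\nabla\mu|^2$.

For symmetric models, (10) is the composite non-BPS system, eqs. (2.29)–(2.31) of [10]. Its other duality frames are reached by constant duality transformations, which leave the metric unchanged. The derivation above shows that (10) applies to every cubic model.

### 2.3 Quaternionic Form

We identify vectors with imaginary quaternions, so that $pq=-p\cdot q+p\times q$ and $\bar p=-p$. The operator $\boldsymbol\partial=\sum_m\mathbf e_m\partial_m$ acts from the left and satisfies $\boldsymbol\partial^2=-\nabla^2$.

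Define $\Psi=-M+\omega$. In the gauge $\nabla\cdot\omega=0$, the last two equations of (10) become

$$\boldsymbol\partial\Psi=3\mathcal N(L,L,\nabla K),\qquad \nabla^2V=6\mathcal N(L,\partial_mK,\partial_mK).\tag{11}$$

The quantity that controls causality is

$$e^{-4U}-|\omega|^2=VD-|\Psi|^2.$$

For any real constant $\lambda$, all physical fields are invariant under

$$K\to K+\lambda L,\qquad\Psi\to\Psi+\lambda D,\qquad V\to V+2\lambda\,\mathrm{Re}\,\Psi+\lambda^2D.\tag{12}$$

## 3 Kernels of Attractor Flows

The sources in (11) are cubic in harmonic functions, so it suffices to treat three centers at a time. In this section we solve that problem and establish three properties of the solution.

### 3.1 Construction of the Kernels

Let $x_1,\dots,x_N$ be distinct points, labeled by $A,B,C$. Put

$$r_A=|x-x_A|,\quad n_A=\frac{x-x_A}{r_A},\quad x_{AB}=x_A-x_B,\quad r_{AB}=|x_{AB}|,\quad n_{AB}=\frac{x_{AB}}{r_{AB}}.$$

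Labels $a,b,c$ may also take the value $0$, which stands for the constant term of a harmonic function. We set $r_0=r_{0A}=r_{A0}=1$, $r_{aa}=0$ and $h_a=1/r_a$.

We seek functions $\Phi_{a;bc}$, symmetric in $b,c$ and smooth away from the centers, such that

$$\boldsymbol\partial\,\Phi_{a;bc}=h_bh_c\nabla h_a.\tag{13}$$

Introduce the unit quaternions

$$\nu_{AB}=n_B\,\bar n_{AB}=n_{AB}\cdot n_B+n_{AB}\times n_B,\qquad \nu_{A0}=1.$$

We will prove that for $b,c\neq A$ a solution is

$$\boxed{\ \Phi_{A;bc}=\frac{\nu_{Ab}+\nu_{Ac}}{r_A\,S_{Abc}},\qquad S_{abc}=r_ar_{bc}+r_br_{ca}+r_cr_{ab}.\ }\tag{14}$$

The remaining cases of (13) are then solved, using the product rule, by

$$\Phi_{0;BC}=0,\qquad \Phi_{a;ab}=\tfrac12\big(h_a^2h_b-\Phi_{b;aa}\big)\ \ (b\ne a),\qquad\Phi_{a;aa}=\tfrac13h_a^3.\tag{15}$$

The denominators are positive away from the centers, so no kernel has a string singularity.

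To prove (14), first let $b=B$ and $c=C$ be centers, possibly equal. Place $x_A$ at the origin, write $r=r_A$ and $n=n_A$, and invert: $x'=x/r^2=-x^{-1}$. Primes will denote quantities formed from the inverted points. From $x'-x_B'=x^{-1}(x-x_B)x_B^{-1}$ we obtain

$$r_B'=\frac{r_B}{r\,r_{AB}},\qquad n\,n_B'=-\nu_{AB},\qquad \sigma\equiv r_B'+r_C'+r_{BC}'=\frac{S_{ABC}}{r\,r_{AB}r_{AC}}.\tag{16}$$

Since $\nabla'\sigma=n_B'+n_C'$, the expression (14) is

$$\Phi_{A;BC}=-\frac1{r_{AB}r_{AC}}\,\frac{x}{r^3}\,\nabla'\log\sigma .$$

The law of cosines gives

$$|n_B'+n_C'|^2=\frac{\sigma(\sigma-2r'_{BC})}{r_B'r_C'}.\tag{17}$$

Combined with $\nabla'^2\sigma=2/r_B'+2/r_C'$, this yields Fock's identity [14], $\nabla'^2\log\sigma=1/(r_B'r_C')$.

We also use the Kelvin transformation of the Dirac operator,

$$\boldsymbol\partial\Big[\frac x{r^3}f(x')\Big]=-\frac x{r^5}\,(\boldsymbol\partial'f)(x').$$

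It follows from $\boldsymbol\partial(x/r^3)=0$, the chain rule, and $(\mathbf e_m-2n_mn)\,x=-x\,\mathbf e_m$. Therefore

$$\boldsymbol\partial\,\Phi_{A;BC}=-\frac{x}{r^5\,r_{AB}r_{AC}\,r_B'r_C'}=-\frac{x}{r^3r_Br_C},$$

which is (13).

As $x_C\to\infty$, the function $|x_C|\Phi_{A;BC}$ tends to $\Phi_{A;B0}$, locally uniformly with its derivatives. This proves the case $c=0$. Lastly $\Phi_{A;00}=h_A$, and the proof is complete.

The denominator $S_{ABC}$ also occurs in a different four-point integral of post-Newtonian theory, evaluated by Heinze, Schäfer and Brügmann and reproduced in [15]. We claim no priority for scalar integrals of that type. The quaternionic form is what supplies $\omega$ and the norm identity below.

### 3.2 Properties of the Kernels

#### Sum rule

For all $a,b,c$,

$$\Phi_{a;bc}+\Phi_{b;ca}+\Phi_{c;ab}=h_ah_bh_c.\tag{18}$$

For repeated labels this is (15). For distinct labels, multiply by $r_ar_br_cS_{abc}$ and use

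$$r_B\nu_{AB}+r_A\nu_{BA}=x_{AB}\,\bar n_{AB}=r_{AB}.$$

#### Norm

For $b,c\ne A$ define the harmonic function $P_{A;bc}=1/(r_Ar_{Ab}r_{Ac})$, and set $P_{0;BC}=0$. Equations (16) and (17), together with their limits, give

$$|\nu_{Ab}+\nu_{Ac}|^2=\frac{S_{Abc}\,(S_{Abc}-2r_Ar_{bc})}{r_br_c\,r_{Ab}r_{Ac}}.$$

Hence

$$P_{A;bc}\,h_Ah_bh_c-|\Phi_{A;bc}|^2=\frac{2r_{bc}\,h_Ah_bh_c}{r_{Ab}\,r_{Ac}\,S_{Abc}}.\tag{19}$$

#### Behavior at a center

Call a function *regular at $A$* if it is real-analytic in $(r_A,n_A)$ on a neighborhood of $\{0\}\times S^2$. The kernels have two such properties.

(i) For $b,c\neq A$, the difference $\Phi_{A;bc}-P_{A;bc}$ is regular at $A$. Indeed, at $r_A=0$ we have $\nu_{Ab}=\nu_{Ac}=1$ and $S_{Abc}=2r_{Ab}r_{Ac}$.

(ii) For $a\ne A$, the kernel $\Phi_{a;bc}$ is regular at $A$, with the single exception

$$\Phi_{B;AA}=\frac{n_A\,\bar n_{BA}}{r_Ar_Br_{AB}}.$$

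For the other kernels of the form (14), the denominator does not vanish at $x_A$. For $\Phi_{a;aA}$, the two poles in (15) cancel by (i).

## 4 Single-Centered Attractors

Take $\ell_A\in\mathcal C$ and write $\mathcal N_A=\mathcal N(\ell_A)$. For $L=\ell_A/r_A$ and constant $K=\chi_A$, the system (11) is solved by

$$D=\frac{\mathcal N_A}{r_A^3},\qquad\Psi=\frac{n_A\bar s_A}{r_A^2},\qquad V=\frac{v_A}{r_A},\tag{20}$$

where $v_A$ is a number and $s_A$ is a vector. In polar coordinates about $s_A$,

$$e^{-4U}=\frac{v_A\mathcal N_A-|s_A|^2\cos^2\theta}{r_A^4},\qquad\omega=\frac{|s_A|\sin^2\theta}{r_A}\,d\varphi .$$

When $\chi_A=0$, all fields point along $\ell_A$, so the solution lies in the one-modulus truncation. It is the known near-horizon geometry of the under-rotating D4–$\overline{\text{D0}}$ black hole with spin $s_A/2$ [10, 16]. The constant $\chi_A$ is an axion shift. Up to a common normalization, the charges are

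$$p^0_A=0,\qquad p_A=\ell_A,\qquad q_{A\,i}=c_{ijk}\ell_A^j\chi_A^k,\qquad q_{A\,0}=-v_A-3\mathcal N(\ell_A,\chi_A,\chi_A).\tag{21}$$

The matrix $c_{ijk}\ell_A^k$ is invertible by Section 2.1, so the charges determine $\ell_A$, $\chi_A$ and $v_A$.

The solution (20), and each of its images under (12), satisfies

$$VD-|\Psi|^2=\frac{\Delta_A}{r_A^4},\qquad \Delta_A\equiv v_A\mathcal N_A-|s_A|^2.\tag{22}$$

For $\Delta_A>0$, a sphere of constant $t$ and $r_A$ has area element $\sqrt{\Delta_A}\sin\theta\,d\theta\,d\varphi$. The horizon area is thus $\mathcal A_A=4\pi\sqrt{\Delta_A}$.

## 5 Multi-Centered Attractors

### 5.1 Construction of the Solutions

Choose $\ell_0,\dots,\ell_N\in\mathcal C$, real numbers $\gamma_a$ and $v_A$, spin vectors $s_A$, and $\chi_0\in\mathbb R^{n_V}$. Abbreviate

$$\mathcal N_{abc}=\mathcal N(\ell_a,\ell_b,\ell_c),\quad \mathcal N_a=\mathcal N_{aaa},\quad \gamma_{ab}=\gamma_a-\gamma_b,\quad \phi_{a;bc}=\mathrm{Re}\,\Phi_{a;bc}.$$

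The harmonic functions are

$$L=\sum_a\ell_ah_a,\qquad K=\chi_0+\sum_a\gamma_a\ell_ah_a.\tag{23}$$

To each triple of labels we assign

$$\begin{aligned}\Psi_{abc}&=\sum_{\rm cyc}\gamma_a\Phi_{a;bc},\\ V_{abc}&=\sum_{\rm cyc}\Big[\gamma_a^2\,\phi_{a;bc}+\gamma_{ab}\gamma_{ac}\,(P_{a;bc}-\phi_{a;bc})\Big].\end{aligned}\tag{24}$$

Each sum has three terms. When $a\in\{b,c\}$, the coefficient $\gamma_{ab}\gamma_{ac}$ vanishes and that part is omitted. The full solution is

$$\boxed{\begin{aligned}\Psi&=\sum_{a,b,c}\mathcal N_{abc}\Psi_{abc}+\sum_A\frac{n_A\bar s_A}{r_A^2},\\ V&=\sum_{a,b,c}\mathcal N_{abc}V_{abc}+\frac1{\mathcal N_0}+\sum_A\Big(\frac{v_A}{r_A}+2\gamma_A\frac{n_A\cdot s_A}{r_A^2}\Big),\end{aligned}}\tag{25}$$

where the sums run over ordered triples. The 4D fields follow from (5) and (9).

We now verify (11). The first equation is immediate from (13), because $n_A\bar s_A/r_A^2$ is annihilated by $\boldsymbol\partial$.

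For the second, fix a triple and let $\tau_a=h_a\nabla h_b\cdot\nabla h_c$, and cyclically. Applying $\boldsymbol\partial$ to (13) and taking the real part gives $\nabla^2\phi_{a;bc}=\tau_b+\tau_c$. The coefficient of $\phi_{a;bc}$ in $V_{abc}$ is $\gamma_a\gamma_b+\gamma_a\gamma_c-\gamma_b\gamma_c$. Hence

$$\nabla^2V_{abc}=2\sum_{\rm cyc}\gamma_b\gamma_c\,\tau_a,$$

and contracting with $\mathcal N_{abc}$ gives the second equation in (11).

In particular, the bounded, decaying solution of the three-center Poisson equation $\nabla^2F=2h_A\nabla h_B\cdot\nabla h_C$ is

$$F=(\phi-P)_{B;CA}+(\phi-P)_{C;AB}-(\phi-P)_{A;BC}.$$

Thus the function left as an integral in [8, 10] is elementary for every triangle.

By the sum rule (18), a common shift $\gamma_a\to\gamma_a+\lambda$ acts as

$$\Psi_{abc}\to\Psi_{abc}+\lambda h_ah_bh_c,\qquad V_{abc}\to V_{abc}+2\lambda\,\mathrm{Re}\,\Psi_{abc}+\lambda^2h_ah_bh_c.\tag{26}$$

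On the full solution this is the invariance (12). We may therefore set any one $\gamma_a$ to zero.

Setting $\gamma_0=0$, we find at large $r=|x|$ that

$$M=O(r^{-1}),\qquad \omega=O(r^{-2}),\qquad V=1/\mathcal N_0+O(r^{-1}).$$

The metric is asymptotically flat, and $z\to\chi_0+\mathrm i\,\ell_0/\mathcal N_0$, which is an arbitrary point of moduli space. Since $\omega$ is globally defined, there are no Dirac–Misner strings.

### 5.2 Horizons

Fix a center $A$, set $\gamma_A=0$, and write $r=r_A$, $n=n_A$. Then $K$ is smooth at $x_A$, with value

$$\chi_A=\chi_0-\gamma_{A0}\,\ell_0-\sum_{B\ne A}\frac{\gamma_{AB}\,\ell_B}{r_{AB}}.\tag{27}$$

Kernels with first label $A$ now enter (25) only through the regular differences in property (i). The singular kernel $\Phi_{B;AA}$ of property (ii) enters $V$ with coefficient $\gamma_B^2-\gamma_{BA}^2=0$. Therefore

$$\Psi=\frac{n\bar s_A}{r^2}+\frac{n\bar\beta}{r}+\text{regular},\qquad V=\frac{v_A}r+\text{regular},\tag{28}$$

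where $\beta$ is a constant vector.

The near-horizon limit is thus (20), with charges (21). Moreover $r^4e^{-4U}\to v_A\mathcal N_A-(n\cdot s_A)^2$, whose minimum over $n$ is $\Delta_A$. Hence positivity of $e^{-4U}$ requires $\Delta_A\ge0$.

We now prove that the horizon is analytic when $s_A=0$ and $\Delta_A>0$. Let $V_0(n)$ be the value of the regular part of $V$ at $r=0$. It contributes $r^{-2}\nabla^2_{S^2}V_0$ to $\nabla^2V$, whereas the source in (11) is $O(r^{-1})$. So $V_0$ is constant.

The first two Taylor coefficients of $r^3D$ are also independent of $n$, and $r^4M^2=O(r^2)$. It follows that $f=r^2e^{-2U}$ is regular, with

$$f=f_0+f_1r+O(r^2),\qquad f_0=\sqrt{\Delta_A},\qquad f_1\ \text{constant}.$$

The one-form $\omega$ is regular, since its only potentially singular term is $(\beta\times n)\cdot dx/r=(\beta\times n)\cdot dn$. Substituting $dt=d\tilde t-(f_0+f_1r)\,dr/r^2$ gives

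$$ds^2=-\frac{r^2}f(d\tilde t+\omega)^2+\frac{2(f_0+f_1r)}f\,dr\,(d\tilde t+\omega)+\frac{f^2-(f_0+f_1r)^2}{r^2f}\,dr^2+f\,ds^2_{S^2}.$$

This metric is analytic and nondegenerate across $r=0$, which is a degenerate Killing horizon.

The moduli are regular, with $\chi=\chi_A+O(r)$. The singular parts of $A^0$ and $\chi^iA^0$ are constant multiples of $dr/r$. The field strengths in (5) are therefore analytic as well.

### 5.3 Local Regularity Implies Global Regularity

We will now prove (2), assuming only that every $\Delta_A\geq0$. The first step is to show that

$$Q_{abc}\equiv V_{abc}\,h_ah_bh_c-|\Psi_{abc}|^2\ge0\tag{29}$$

for every triple.

At a fixed point $x$, $Q_{abc}$ is a quadratic form in the $\gamma$'s. By (26) it is invariant under their common shift. In three variables, such forms are spanned by $\gamma_{ab}\gamma_{ac}$ and its two cyclic images. The coefficient of $\gamma_{ab}\gamma_{ac}$ is the value of the form at $(\gamma_a,\gamma_b,\gamma_c)=(1,0,0)$, where $\Psi_{abc}=\Phi_{a;bc}$ and $V_{abc}=P_{a;bc}$. Hence

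$$Q_{abc}=\sum_{\rm cyc}\gamma_{ab}\gamma_{ac}\Big(P_{a;bc}\,h_ah_bh_c-|\Phi_{a;bc}|^2\Big).$$

The same formula holds when a label is repeated, as one sees by shifting the repeated $\gamma$ to zero.

Now insert the norm identity (19). If two labels coincide, $Q_{abc}=0$. Otherwise

$$Q_{AB0}=\frac{2\gamma_{AB}^2}{r_Ar_B\,r_{AB}\,S_{AB0}},\qquad Q_{ABC}=\frac{2\,\big|\gamma_Ax_{BC}+\gamma_Bx_{CA}+\gamma_Cx_{AB}\big|^2}{r_Ar_Br_C\;r_{AB}r_{BC}r_{CA}\;S_{ABC}}.\tag{30}$$

In the second expression we used

$$\sum_{\rm cyc}\gamma_{AB}\gamma_{AC}\,r_{BC}^2=\big|\gamma_Ax_{BC}+\gamma_Bx_{CA}+\gamma_Cx_{AB}\big|^2.$$

Both sides are shift invariant and agree on the three unit vectors, so they are equal. This proves (29).

The second step is to add up the triples. Equations (23) and (25) express $(D,\Psi,V)$ as a sum of pieces $(D_\alpha,\Psi_\alpha,V_\alpha)$, one for each ordered triple. We attach the terms containing $v_A$ and $s_A$ to the triple $AAA$, and the constant $1/\mathcal N_0$ to the triple $000$.

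By (3), every $D_\alpha=\mathcal N_{abc}h_ah_bh_c$ is positive. The Cauchy–Schwarz inequality therefore gives

$$V-\frac{|\Psi|^2}D\ \ge\ \sum_\alpha\Big(V_\alpha-\frac{|\Psi_\alpha|^2}{D_\alpha}\Big).$$

The piece $AAA$ is the image of (20) under (12) with $\lambda=\gamma_A$, so by (22) it contributes $\Delta_Ah_A/\mathcal N_A$. The piece $000$ contributes $1/\mathcal N_0$. All other contributions are nonnegative by (29).

Inequality (3) also gives $D\ge(\sum_a\mathcal N_a^{1/3}h_a)^3$. Setting $\Delta_0=1$ and applying Hölder's inequality, we obtain

$$VD-|\Psi|^2\ \ge\ \Big(\sum_a\mathcal N_a^{1/3}h_a\Big)^3\sum_a\frac{\Delta_a}{\mathcal N_a}h_a\ \ge\ \Big(\sum_a\Delta_a^{1/4}h_a\Big)^4.$$

This is (2). The bound is sharp: equality holds for the Majumdar–Papapetrou metrics, obtained with $\gamma_a=0$, $s_A=0$, $\ell_A=m_A\ell_0$ and $v_A=m_A/\mathcal N_0$.

#### Smoothness and causality

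By (2), $e^{-4U}\ge1$, and by convexity $L\in\mathcal C$. All fields are therefore analytic away from the centers, and the moduli never leave moduli space. Furthermore

$$g^{tt}=-e^{2U}\big(e^{-4U}-|\omega|^2\big)<0,$$

so $t$ is a time function and no causal curve is closed.

#### Global hyperbolicity

Suppose all $\Delta_A>0$, and let $\rho=\sum_ah_a$. By (28), $|\omega|<e^{-2U}\le c_1\rho^2$ for some constant $c_1$. Then (2) gives $e^{-2U}-|\omega|\ge c_2\rho^2$ with $c_2>0$. Along any future-directed causal curve,

$$dt\ge\big(e^{-2U}-|\omega|\big)|dx|\ge c_2\,\rho^2|dx|.$$

The metric $\rho^4d\vec x^{\,2}$ is complete on the punctured $\mathbb R^3$. Thus a causal curve has an endpoint in any direction in which $t$ stays bounded. It follows that every slice of constant $t$ is a Cauchy surface.

#### Mass bound

In units with Newton's constant equal to one, $e^{-4U}=1+4m_{\rm ADM}/r+O(r^{-2})$. The $1/r$ term of (2) then gives

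$$m_{\rm ADM}\ \ge\ \sum_A\sqrt{\mathcal A_A/4\pi}.$$

### 5.4 Completeness

We next show that (25) misses no solution with the same pole structure. Consider any solution of (10) in which $L$ is as in (23) and $K$ is a constant plus simple poles at the centers. Assume that $e^{-4U}$ is positive and tends to 1 at infinity, that $z$ is bounded, and that $\omega$ is globally defined.

Since $\chi=K+\mu L$ is bounded, the residue of $K$ at $x_A$ is a multiple $\gamma_A\ell_A$. Thus $K$ has the form (23). After using (12) to set $\gamma_A=0$, boundedness of $\chi$ gives $M=O(r_A^{-2})$. Boundedness of $\mathrm{Im}\,z$ then gives $V=O(r_A^{-1})$.

Subtract the solution (25) with the same $K$ and $L$. The difference $\delta M$ is harmonic, bounded at infinity, and $O(r_A^{-2})$ at each center. It has no monopole terms, because $\nabla\delta M=\nabla\times\delta\omega$ has zero flux. So it is a constant plus dipoles.

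The constant is absorbed by changing $\gamma_0$ at fixed $\chi_0+\gamma_0\ell_0$. The dipoles are absorbed into the $s_A$. Then $\delta\omega$ is closed, hence exact, and is absorbed into $t$. Finally, $\delta V$ is harmonic, vanishes at infinity and has at most simple poles, so it is absorbed into the $v_A$. The given solution therefore belongs to the family (25).

### 5.5 Charges and Positions

Set $\gamma_0=0$. The charges fix $\ell_A$, $\chi_A$ and $v_A$, and the asymptotic moduli fix $\ell_0$ and $\chi_0$. The only conditions left on the $\gamma_A$ and the positions are the equations (27). They play the role of the BPS integrability conditions, and for symmetric models they correspond to the distance equations of [8, 10].

By Section 5.3, once all $\Delta_A>0$, **every solution of the algebraic equations (27) gives a regular exterior.** No further inequality has to be checked.

The symplectic product of two charges is

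$$\langle\Gamma_A,\Gamma_B\rangle=q_A\cdot p_B-q_B\cdot p_A=6\,\mathcal N(\ell_A,\ell_B,\chi_A-\chi_B),$$

which is generically nonzero. The total angular momentum, defined by $\omega\simeq2J\times x/r^3$, follows from (14):

$$2J=\sum_As_A+\sum_{A<B}\gamma_{AB}\,n_{AB}\Big(3\mathcal N_{AB0}+\sum_C\frac{6\,\mathcal N_{ABC}}{r_{AB}+r_{BC}+r_{CA}}\Big).$$

Here $C$ runs over all centers. The presence of three-body terms was found in [8].

#### Example: $n_V=1$

This is the model of [4, 5]. Here (27) is a linear system for the $\gamma_A$. Its diagonal entries are $\ell_0+\sum_{B\ne A}\ell_B/r_{AB}$ and its off-diagonal entries are $-\ell_B/r_{AB}$. It is strictly diagonally dominant, hence uniquely solvable.

Thus any charges and spins with $p_A^0=0$, $p_A>0$ and $\Delta_A>0$ can be placed at any positions, for any asymptotic modulus. The mutually local configurations of [4, 5] correspond, up to duality, to the case in which all $\chi_A$ are equal and all $s_A=0$.

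#### Example: rigid bound states

Suppose $n_V\ge N+1$. Take any configuration of $N$ points, linearly independent $\ell_0,\dots,\ell_N\in\mathcal C$, distinct $\gamma_A$, and $v_A$, $s_A$ with $\Delta_A>0$. Define the charges by (27) and (21).

The expansion of $\chi_A-\chi_0$ in the $\ell_a$ is unique. The charges and asymptotic moduli therefore determine every $\gamma_A$ and every $\gamma_{AB}/r_{AB}$, and hence all the distances. So every finite configuration of points occurs as a regular bound state that is rigid within the family (25).

## 6 Conclusion and Discussion

We have integrated the composite non-BPS system for any number of centers at arbitrary positions, in every model with a cubic prepotential. One kernel, (14), generates the whole solution. Its norm turns the contribution of each triple of centers into a square, (30). As a result, the conditions at the individual centers guarantee a smooth and causal exterior.

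Several questions lie beyond these results. For a center with $s_A\neq0$ we have established the near-horizon limit and the regularity of the exterior, but not the degree of differentiability across the horizon. In non-symmetric models the family has no D6 charge, and there is in general no duality that supplies it. The completeness statement concerns the system (10), not all extremal solutions.

It would also be interesting to treat the almost-BPS system [6]. Its warp factors obey Poisson equations with the sources $h_a\nabla h_b\cdot\nabla h_c$, so Section 5.1 gives them in closed form for arbitrary positions. Its rotation one-form involves up to five centers at a time [8], and we have not integrated it.
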